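# Traps on gate fidelity landscapes with dynamic symmetry: their number and the condition for their absence

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper determines when restricted dynamics creates traps on the quantum gate fidelity landscape, and how fast their number grows. Wu, Hsieh and Rabitz counted $\lfloor j\rfloor$ traps for a spin $j$ under $SU(2)$ symmetry and examined $SU(3)$ graphically. We prove that for every simple classical group and for $G_2$, a realizable target in an irreducible representation of large highest weight $\lambda$ has $\Theta(|\lambda|^r)$ traps, where $r$ is the rank. The same law holds for the other exceptional groups away from the walls of the Weyl chamber. We also prove that a finite-level closed system is trap-free for every unitary target if and only if it can realize, up to phase, every unitary in the algebra generated by its Hamiltonians. For irreducible systems, freedom from traps for all targets is therefore equivalent to controllability.

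## I. INTRODUCTION

Controllability is the ability to steer the propagator of a quantum system to any unitary transformation, up to a global phase. A given task rarely needs this much, but its absence can make the search for a control harder. Consider an $N$-level system

$$i\hbar\,\dot U(t)=\Big[H_0+\sum_{k=1}^m\epsilon_k(t)H_k\Big]U(t),\qquad U(0)=\mathbb I,\tag{1}$$

and the fidelity of $U=U(t_f)$ to a target gate $W\in U(N)$,

$$J(U)=N^{-1}|\mathrm{Tr}(W^\dagger U)|.\tag{2}$$

The control landscape is $J$ as a function of the fields (the dynamical picture) or of the realizable propagators (the kinematic picture). For controllable systems, the kinematic landscape has no local suboptima [2,3].

Wu, Hsieh and Rabitz [1] showed that a dynamic symmetry can destroy this property. They found $\lfloor j\rfloor$ traps in the spin-$j$ unitary irreducible representation (UIR) of $SU(2)$. They plotted two UIRs of $SU(3)$ and one unrealizable target, and left $SU(n)$ with $n>3$ untreated.

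Other work concerns particular reachable sets or other objectives. Some constrained families of unitaries are trap-free [4]. The phase-sensitive fidelity has traps on $SU(N)$ for $N\ge5$ [5,6]. An observable landscape of an uncontrollable three-level system has traps [7], and a sufficient condition for trap-free energy landscapes is given in [8]. For a realizable target, (2) is the modulus of a normalized character. The most negative values of such characters are bounded in [9,10] by rescaling and compactness, a strategy that we also use. To our knowledge, neither the order of the number of traps in higher rank nor a necessary and sufficient condition for their absence has been obtained.

Section II gives two conditions that force traps. Section III finds the order of the number of traps (Theorem 1), characterizes the systems that are trap-free for every target (Theorem 2), and identifies UIRs that are trap-free for realizable targets (Theorem 3). Section IV discusses the consequences and what remains open.

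## II. GENERAL CONDITIONS FOR TRAPS ON A LANDSCAPE WITH DYNAMIC SYMMETRY

Let $\mathfrak g$ be the Lie algebra generated by $iH_0,\dots,iH_m$, and let $\mathcal G$ be its group. If $\mathcal G$ is not closed, we replace it by its closure and $\mathfrak g$ by the Lie algebra of the closure. A *trap* is a local maximum of $J$ on $\mathcal G$ that is not global.

Suppose all of $\mathcal G$ is reachable at time $t_f$, as it is for semisimple $\mathcal G$ and suitable $t_f$ [11]. Since $U(t_f)$ depends continuously on the fields, every control that produces a trap is then a trap in the dynamical picture. Standard facts on compact groups are taken from [12].

The first condition uses diagonal targets. Put $\mathcal K=U(1)\mathcal G$, with Lie algebra $\mathfrak k$, and $f(U)=\mathrm{Re\,Tr}(W^\dagger U)$. Up to phases, $J$ has the same traps on $\mathcal K$ as on $\mathcal G$. In a suitable basis, a maximal torus $T$ of $\mathcal K$ consists of the matrices $\mathrm{diag}(e^{i\mu_j(u)})$, where the weights $\mu_1,\dots,\mu_N$ are linear forms in $u$. Because $T$ contains the phases, there is a $u_0$ with

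$$\mu_j(u_0)=1\quad\text{for all }j.\tag{3}$$

Define the polytope $\mathcal S=\{s\in[-1,1]^N:\sum_js_j\mu_j=0\}$. For $s\in\mathcal S$, put $c_j=\sqrt{1-s_j^2}$ and

$$\Delta_s(u)=\sum_j\big[s_j\sin\mu_j(u)-c_j\big(1-\cos\mu_j(u)\big)\big].\tag{4}$$

**Lemma 1.** *If $\Delta_s(u)>0$ for some $s\in\mathcal S$ and some $u$, then $J$ has a trap for every $W$ in a nonempty open subset of $U(N)$.*

*Proof.* Shrink $s$ slightly, so that every $c_j>0$. Take $W=C+iS$, where $C=\mathrm{diag}(c_j)$ and $S=\mathrm{diag}(s_j)$.

For $iX\in\mathfrak k$, averaging $iX$ over conjugation by $T$ moves it into the Lie algebra of $T$ and preserves $\mathrm{Tr}(SX)$. Hence $\mathrm{Tr}(SX)=0$, and

$$f(e^{iX})=\mathrm{Tr}\,C-\tfrac12\mathrm{Tr}(CX^2)+O(\|X\|^3).$$

So $\mathbb I$ is a strict local maximum of $f$, and $\mathrm{Tr}\,W^\dagger=\mathrm{Tr}\,C>0$. Near $\mathbb I$ we have $NJ(U)=f(e^{i\phi}U)$ with $\phi$ small. Thus $\mathbb I$ is also a strict local maximum of $J$ modulo phases.

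It is not global, because $f$ takes the value $\mathrm{Tr}\,C+\Delta_s(u)$ on $T$. A strict local maximum that is not global leaves a nearby trap when $W$ is slightly perturbed. ∎

The second condition concerns finite exponential sums $F(y)=\sum_ka_ke^{i\langle\eta_k,y\rangle}$ on $\mathbb R^r$. Write $\|F\|=\sup|F|$. An affine hyperplane $\Pi$ is a *barrier* if $\sup_\Pi|F|<\|F\|$. We call $F$ *confining* if it has $r$ barriers with linearly independent normals. Both properties persist under uniformly small perturbations.

**Lemma 2.** *If $F$ is confining, there are a compact parallelepiped $Q$ and a point $y_0\in Q$ with $|F(y_0)|>\max_{\partial Q}|F|$.*

*Proof.* Choose $\gamma>0$ such that $|F|\le\|F\|-3\gamma$ on all $r$ barriers, and choose $y_0$ with $|F(y_0)|>\|F\|-\gamma$. Let $v$ be normal to a barrier $\Pi$. Dirichlet's approximation theorem gives arbitrarily large $t$ for which all $e^{it\langle\eta_k,v\rangle}$ are as close to 1 as we wish. We may therefore arrange that $|F|\le\|F\|-2\gamma$ on $\Pi\pm tv$, with $y_0$ between these two hyperplanes. The $r$ pairs of hyperplanes bound $Q$. ∎

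## III. GATE FIDELITY LANDSCAPES WITH COMPACT DYNAMIC SYMMETRY

### A. The highest weight of the UIR

Let $G$ be a compact, simply connected, simple Lie group of rank $r$. Let $T$ now denote its maximal torus, $\mathcal W$ its Weyl group, and $\rho$ the half-sum of its positive roots. We identify the Lie algebra of $T$ and its dual with Euclidean $\mathbb R^r$.

Let $\mathcal G$ be the image of the UIR with highest weight $\lambda$. A realizable target can be translated to $\mathbb I$. Then $J=|\chi_\lambda|/N$, and Weyl's formula gives

$$\chi_\lambda(e^x)=\frac{A_{\lambda+\rho}(x)}{A_\rho(x)},\qquad A_l(x)=\sum_{w\in\mathcal W}\mathrm{sgn}(w)e^{i\langle wl,x\rangle}.\tag{5}$$

Local maxima on $G$ are the conjugates of local maxima on $T$, and likewise for critical points of $J^2$. Let $\tau(\lambda)$ be the number of connected components of the critical set of $J^2$, modulo global phases, that contain a trap. For spin $j$ this is the number $\lfloor j\rfloor$ found in [1].

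**Theorem 1.** *Suppose $G$ is not $F_4,E_6,E_7$ or $E_8$. There are constants $c,C,\lambda_0>0$, depending only on $G$, such that the following hold whenever $|\lambda|\ge\lambda_0$ and the target is realizable.*

*(i) We have $c|\lambda|^r\le\tau(\lambda)\le C|\lambda|^r$. At least $c|\lambda|^r$ of these components have $J\le C/N$.*

*(ii) With probability at least $c$, a Haar-random point of $\mathcal G$ is one from which no continuous path with nondecreasing $J$ reaches a fidelity above $C/N$.*

*For the four excluded groups the upper bound still holds. The other statements hold for weights with $\langle\lambda,\alpha\rangle\ge\eta|\lambda|$ for all simple roots $\alpha$, with constants depending also on $\eta>0$.*

The lower bound comes from magnifying (5) by the factor $|\lambda+\rho|$. The difficulty is that $\lambda$ may lie near a wall of the Weyl chamber, in which case several frequencies merge in the limit.

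For a dominant vector $\xi\ne0$, let $\mathcal W_\xi$ be its stabilizer. Let $\pi_\xi(x)$ be the product of $\langle\alpha,x\rangle$ over the positive roots $\alpha\perp\xi$. The Weyl translates of this polynomial span one of Macdonald's representations [13]. The limiting sums we need are

$$F_x(y)=\sum_{w\in\mathcal W}\mathrm{sgn}(w)\,\pi_\xi(w^{-1}x)\,e^{i\langle w\xi,y\rangle}.\tag{6}$$

They satisfy $F_{wx}(wy)=\mathrm{sgn}(w)F_x(y)$, and $F_x\not\equiv0$ when $\pi_\xi(x)\neq0$.

**Lemma 3.** *Some $F_x$ is confining, provided that for $F_4,E_6,E_7,E_8$ no root is orthogonal to $\xi$.*

*Proof.* If no root is orthogonal to $\xi$, then $F_x=A_\xi$. This vanishes on the $r$ simple root hyperplanes, so it is confining.

In the remaining case for $G_2$, the polynomial $\pi_\xi$ is linear. For a root $\beta$ and $y\perp\beta$, the value $F_x(y)$ is odd under reflection of $x$ in $\beta^\perp$. Hence

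$$\sup_{\beta^\perp}|F_x|=|\langle\beta,x\rangle|\,\psi_\beta,$$

where $\psi_\beta$ depends only on the length of $\beta$. Take $x$ strictly dominant. For each simple root $\alpha$ there is a root $\beta$ of the same length with $\langle\beta,x\rangle>\langle\alpha,x\rangle>0$. So the supremum on $\alpha^\perp$ is either zero or smaller than that on $\beta^\perp$, and both simple walls are barriers.

*Coordinates for the classical groups.* Use standard coordinates in $\mathbb R^n$.

- In type $A$, that is for $SU(n)$, adding a multiple of $(1,\dots,1)$ to $x$, $y$ or $\xi$ does not change $|F_x(y)|$. We assume that $0$ is a most frequent entry of $\xi$, and we seek $n-1$ independent barriers of the form $y_j=y_k$.
- In types $B,C,D$ we assume that all $\xi_j\ge0$, changing the sign of the last coordinate in type $D$ if needed. We seek $n$ independent barriers.

Assign exponents $p_j=0,1,2,\dots$ to each group of equal entries of $\xi$. The exception is the zero entries, which receive $1,3,5,\dots$ in types $B,C$ and $0,2,4,\dots$ in type $D$. By the Vandermonde formula, $\pi_\xi$ is a nonzero multiple of the $\mathcal W_\xi$-antisymmetrization of $x^p=\prod x_j^{p_j}$.

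Relabel the coordinates so that $p_1\le\dots\le p_n$. A *block* is a maximal set of indices with equal $p_j$. Up to a nonzero constant,

$$F_x(y)=\sum_{w}\mathrm{sgn}(w)(w^{-1}x)^pe^{i\langle w\xi,y\rangle}=\sum_qx^qf_q(y),$$

where $q$ runs over the distinct rearrangements of $p$. The pairs $(p_j,\xi_j)$ are distinct, and $f_p\not\equiv0$. Antisymmetry gives

$$f_q(y)=\mathrm{sgn}(\sigma)f_p(y_{\sigma(1)},\dots,y_{\sigma(n)})\quad\text{if }q_{\sigma(j)}=p_j\text{ for all }j.\tag{7}$$

Take $x_j=\varepsilon^{-j}$ with $\varepsilon>0$ small, and put $F=F_x/x^p$. Then

$$F=\sum_q\varepsilon^{e(q)}f_q,\qquad e(q)=\sum_{k<n}D_k(q),\qquad D_k(q)=\sum_{j\le k}(q_j-p_j)\ge0.$$

Thus $F=f_p+O(\varepsilon)$ uniformly in $y$, so every barrier of $f_p$ is a barrier of $F$.

*Isolating a small term.* Let $a\le b<n$, where $a$ ends a block. Call $q$ *rigid* if $q_j>p_a$ for all $j>b$. Let $R$ be the sum of the rigid terms of $F$.

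If $q$ is not rigid and $a\le k\le b$, its first $k$ entries omit one of the $a$ smallest exponents. Hence $D_k(q)\ge p_{k+1}-p_a$. Let $q^*$ be obtained from $p$ by moving $p_a$ to position $b+1$. It attains all these bounds and has $D_k=0$ for every other $k$. Since the $D_k$ determine $q$, it is the unique non-rigid minimizer of $e$. With $\delta=\varepsilon^{e(q^*)}\le\varepsilon$, we obtain

$$F=R+\delta f_{q^*}+O(\varepsilon\delta),\qquad R=f_p+O(\varepsilon),\tag{8}$$

and, by (7),

$$f_{q^*}(y)=\pm f_p(y_1,\dots,y_{a-1},y_{b+1},y_a,\dots,y_b,y_{b+2},\dots,y_n).\tag{9}$$

*Types $A,B,C$, and type $D$ with a zero entry.* Here $f_p$ is a constant times the product over the blocks of $\det[g_k(y_j)]$, where:

- in type $A$, $g_k(y)=e^{i\xi_ky}$;
- in types $B,C$, $g_k(y)=\sin\xi_ky$ for even $p_k$ and $g_k(y)=\cos\xi_ky$ for odd $p_k$;
- in type $D$, sine and cosine are interchanged. The coordinate with $\xi_j=p_j=0$ lets us sum over all sign changes rather than only the even ones.

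Let $M$ end the last block that contains a nonzero entry of $\xi$. Later blocks are singletons with $g_k=1$, so $f_p$ depends only on $y_1,\dots,y_M$. Each block up to $M$ contains a nonzero entry of $\xi$, and in type $A$ it has size at least two.

In type $A$, $f_p$ vanishes on $y_b=y_{b+1}$ within each block. In the other types it vanishes on $y_j=\pm y_k$ within each block, and for a singleton $\{j\}$ with $j\le M$ it vanishes at a zero of $g_j(y_j)$. In those types this gives $M$ independent barriers involving only $y_1,\dots,y_M$.

It remains to treat each $b<n$ that ends a block, with $b\ge M$ outside type $A$. For each such $b$ we find a barrier that fixes $y_{b+1}$ in terms of earlier coordinates.

Put $a=\min(b,M)$, and consider a common shift of $y_{b+1},\dots,y_n$. If $b\ge M$, it leaves all rigid terms unchanged. If $b<M$, it multiplies them all by the same phase. So $|R|$ is invariant under the shift.

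Let $\Pi_1$ be the hyperplane $y_{b+1}=y_a$. Let $\Pi_0$ be $y_{b+1}=y_{a-1}$ if the block of $a$ has size at least two. Otherwise let $\Pi_0$ fix $y_{b+1}$ at a zero of $g_a$. By (9), $f_{q^*}=0$ on $\Pi_0$ and $f_{q^*}=\pm f_p$ on $\Pi_1$. Both hyperplanes meet every orbit of the shift, so (8) gives

$$\sup_{\Pi_0}|F|=\|R\|+O(\varepsilon\delta),\qquad\sup_{\Pi_1}|F|=(1\pm\delta)\|R\|+O(\varepsilon\delta).$$

For small $\varepsilon$ these differ, so one of the two hyperplanes is a barrier. The barriers obtained in this way complete the required independent set.

*Type $D$ with no zero entry ($n\ge4$).* If all $\xi_j$ are equal, rescale them to 1. Then $f_p$ is proportional to

$$\prod_j\cos(y_j+p_j\pi/2)+i^n\prod_j\sin(y_j+p_j\pi/2).$$

The supremum of its modulus is at least 1. On each hyperplane $y_j=\pi/4$ the modulus is at most $1/\sqrt2$. This gives $n$ barriers.

Otherwise $p_1=p_2=0$. Reset $x_1=0$, which deletes the terms with $q_1>0$. The function $f_p$ vanishes on $y_1=\pm y_2$, and on $y_b=y_{b+1}$ within each block.

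Let $b<n$ end a block. Then $b\ge2$ and $p_{b+1}=p_b+1$. Use (8) with $a=b$; the term $q^*$ has not been deleted. On $\Pi=\{y_b=y_{b+1}\}$ we have $f_{q^*}=-f_p$.

Let $w\in\mathcal W$ change the signs of $y_{b+1},\dots,y_n$, and also that of $y_1$ if this is needed to make the number of changes even. It multiplies all remaining rigid terms by one sign and $f_{q^*}$ by the opposite sign. Hence

$$\sup_\Pi|F|=(1-\delta)\sup_\Pi|R|+O(\varepsilon\delta),\qquad\sup_{w\Pi}|F|=(1+\delta)\sup_\Pi|R|+O(\varepsilon\delta).$$

If $f_p\not\equiv0$ on $\Pi$, the first supremum is the smaller one for small $\varepsilon$. If $f_p\equiv0$ on $\Pi$, then $\Pi$ is already a barrier. In both cases $\Pi$ is a barrier, and we again have $n$ independent ones. ∎

*Proof of Theorem 1.* On $T$, $|\chi_\lambda|^2$ is a trigonometric polynomial of degree $O(|\lambda|)$. Cover $T$ by $2^r$ charts using tangents of half-angles. In each chart the critical set is defined by polynomials of degree at most $d=O(|\lambda|)$. Such a subset of $\mathbb R^r$ has at most $d(2d-1)^{r-1}$ components [14]. This proves the upper bound. It also shows that $J$ is constant on each component, since components of real algebraic sets are connected by piecewise smooth paths.

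Suppose the other statements fail. Then there are admissible weights $\lambda_k$, with $|\lambda_k|\ge k$, that violate one of them for $c=1/k$ and $C=k$. Put $l_k=\lambda_k+\rho$. Passing to a subsequence, assume that $l_k/|l_k|\to\xi$. Lemma 3 applies to $\xi$.

*Step 1: equidistribution of the phases.* Define

$$\phi_k:T\to U(1)^{\mathcal W},\qquad\phi_k(x)=\big(e^{i\langle wl_k,x\rangle}\big)_w.$$

By a diagonal argument, assume that for each integer vector $(n_w)$ the sum $\sum n_wwl_k$ is eventually zero or eventually nonzero. The vectors of the first kind form a finitely generated group. Let $H\subset U(1)^{\mathcal W}$ be its annihilator.

Then $\phi_k(T)\subset H$ for large $k$. Comparing Fourier coefficients shows that the image of Haar measure under $\phi_k$ converges weakly to Haar measure on $H$.

*Step 2: a confining limit.* For $h\in U(1)^{\mathcal W}$, put

$$\Phi_h(y)=\sum_w\mathrm{sgn}(w)h_we^{i\langle w\xi,y\rangle}.$$

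Fix a large $k$, and let $d_\xi=\deg\pi_\xi$. Antisymmetry in $l_k$ and in $x$ gives

$$\sum_{v\in\mathcal W_\xi}\mathrm{sgn}(v)e^{it\langle vl_k,x\rangle}=\kappa\,t^{d_\xi}\pi_\xi(l_k)\pi_\xi(x)+O(t^{d_\xi+1}).$$

The constant $\kappa$ is nonzero by Weyl's denominator formula, and $\pi_\xi(l_k)\ne0$ because $l_k$ is strictly dominant.

Group the terms of $\Phi_h$ by cosets of $\mathcal W_\xi$. As $t\to0$, the function $t^{-d_\xi}\Phi_{\phi_k(tx)}$ converges uniformly to a nonzero multiple of $F_x$. By Lemma 3, $\Phi_h$ is therefore confining for some $h\in H$.

Lemma 2 now supplies $Q$, $y_0$, a number $\gamma>0$ and an open neighborhood $O$ of $h$ such that

$$|\Phi_{h'}(y_0)|\ge\max_{\partial Q}|\Phi_{h'}|+\gamma\qquad\text{for all }h'\in O.\tag{10}$$

*Step 3: counting.* By Step 1, the measure of $\phi_k^{-1}(O)$ is bounded below for large $k$. Remove the points where $|A_\rho|<\beta$, for a small fixed $\beta>0$. This leaves sets $E_k\subset T$ of measure at least some $c_1>0$. Uniformly for $x\in E_k$ and $y\in Q$,

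$$A_\rho(x)\,\chi_{\lambda_k}\big(e^{x+y/|l_k|}\big)=\Phi_{\phi_k(x)}(y)+o(1).$$

By (10), $J$ is larger at $x+y_0/|l_k|$ than anywhere on the boundary of the cell $x+Q/|l_k|$. Throughout the cell, $J\le2|\mathcal W|/(\beta N)$, which is less than 1 for large $k$. So the cell contains a trap, together with the whole of its critical component in $T$.

A given component can arise in this way only from a set of $x$ of measure $O(|l_k|^{-r})$. The number of components is thus at least a constant times $|l_k|^r$. Passing to $G$ modulo its center identifies only boundedly many of them, since the Weyl group and the center are finite.

Finally, each cell consists of regular elements. A path with nondecreasing $J$ that starts at a conjugate of $x+y_0/|l_k|$ cannot leave the conjugates of the cell. These starting points have Haar measure bounded below, by Weyl's integration formula and the bound $|A_\rho|\ge\beta/2$ on the cells. Both conclusions contradict the choice of $\lambda_k$. ∎

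### B. Targets that need not be realizable

We return to an arbitrary system (1), with no assumption of simplicity or irreducibility, and to the notation of Section II. Let $\mathcal A$ be the complex associative algebra generated by $\mathbb I,H_0,\dots,H_m$. It is the linear span of $\mathcal K$. Its unitary group $U(\mathcal A)$ consists of the unitaries that commute with every operator commuting with all the Hamiltonians. Always $\mathcal K\subset U(\mathcal A)$.

**Theorem 2.** *The landscape (2) is trap-free for every $W\in U(N)$ if and only if $\mathcal K=U(\mathcal A)$. Otherwise it has traps for a nonempty open set of targets. In particular, an irreducible system is trap-free for every target if and only if $\mathfrak g\supset\mathfrak{su}(N)$.*

Sufficiency is the familiar argument for controllable systems [2,3], carried out inside $\mathcal A$. Necessity rests on the following lemma.

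**Lemma 4.** *If $\Delta_s\le0$ everywhere for every $s\in\mathcal S$, then the distinct weights among $\mu_1,\dots,\mu_N$ are linearly independent.*

*Proof.* Suppose they are dependent. The hypothesis survives the deletion of two equal weights, because assigning them the values $s_j=1$ and $s_j=-1$ cancels their contributions.

Delete such pairs for as long as the distinct weights remain dependent. Afterwards every multiplicity is at most two. If a double weight remains, the distinct weights satisfy exactly one relation up to scale. By (3), any two distinct weights are independent.

*Step 1: every vertex of $\mathcal S$ has entries in $\{0,\pm1\}$.* For a vertex $s$, let $B=\{j:|s_j|<1\}$. The weights indexed by $B$ are independent. Let $T_B\subset T$ be the subgroup on which $e^{i\mu_j}=1$ for all $j\in B$.

On $T_B$ the function $\Delta_s$ is odd and nonpositive, so it vanishes. Every point of $T_B$ is therefore a maximum of $\Delta_s$ on $T$. The gradient vanishes there, which gives

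$$\sum_js_j\cos(\mu_j(u))\,\mu_j=0\qquad\text{on }T_B.$$

Average over $T_B$. The surviving terms are those for which $\mu_j$ is an integer combination of the weights indexed by $B$. Since $s_j=\pm1$ outside $B$, the sum $\sum_{j\in B}s_j\mu_j$ is also such a combination. Independence and $|s_j|<1$ force $s_j=0$ on $B$.

*Step 2: the case with a double weight.* For each distinct weight $\mu$, let $\sigma_\mu$ and $c_\mu$ be the sums of $s_j$ and $c_j$ over its copies. As $s$ varies, $\sigma$ ranges over a segment in the line of relations. Choose a vertex $s$ that maps to an endpoint.

Then, for some weight $\mu_*$, the number $t=|\sigma_{\mu_*}|$ equals its multiplicity, and $c_{\mu_*}=0$. By Step 1, each nonzero $\sigma_\mu$ has either $|\sigma_\mu|=1$ and $c_\mu\le1$, or $|\sigma_\mu|=2$ and $c_\mu=0$.

Put $L=\sum_{\mu\ne\mu_*}|\sigma_\mu|$. The relation involves at least three weights, so $L\ge2$. Evaluating it at $u_0$ gives $L\equiv t\pmod2$.

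The weights other than $\mu_*$ are independent, so we can choose $u$ with $\mu(u)=\frac\pi4\,\mathrm{sgn}\,\sigma_\mu$ for each of them. Each contributes at least $(\sqrt2-1)|\sigma_\mu|$ to (4), while $\mu_*$ contributes at least $-t$. There are three cases.

- If $t=1$, then $L\ge3$, and $\Delta_s(u)\ge3(\sqrt2-1)-1>0$.
- If $t=2$ and all nonzero $|\sigma_\mu|$ equal 2, then $\Delta_s(u)\ge2\sqrt2-2>0$.
- If $t=2$ and some $|\sigma_\mu|=1$, adding $2\pi$ to that $\mu(u)$ reverses the contribution of $\mu_*$ and changes nothing else. One of the two choices gives $\Delta_s(u)>0$.

Each case contradicts the hypothesis. We may now assume that all the weights are distinct.

*Step 3: an exchange property.* Choose a vertex $s$ with $|B|$ minimal. Put $\nu_j=s_j\mu_j$ for $j\notin B$. Such indices exist because the weights are dependent. Let $V$ be the real span of the weights indexed by $B$.

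Suppose that a set $I$ of one or two indices outside $B$ satisfies

$$\sum_{j\in I}\nu_j=\sum_{k\in B}n_k\mu_k,$$

and that this is the only relation, up to scale, among the weights indexed by $B\cup I$. Let $z\ge1$ be the number of nonzero $n_k$.

Replace $s_j$ by $(1-t)s_j$ on $I$, and $s_k$ by $tn_k$ on $B$. As $t$ increases from zero, this traces an edge of $\mathcal S$. By Step 1, the other endpoint has $t\in\{1,2\}$ and $tn_k\in\{0,\pm1\}$. Its number of zero entries is $|B|-z+|I|$ if $t=1$, and $|B|-z$ if $t=2$.

Minimality forces $t=1$ and $z\le|I|$. Evaluating the relation at $u_0$ gives $z\equiv|I|\pmod2$. Hence $z=|I|$.

For $|I|=1$ this would make two distinct weights proportional. So no $\nu_j$ lies in $V$. The uniqueness assumption is then automatic for $|I|=2$, and we conclude that

$$\nu_j+\nu_{j'}\in V\ \Longrightarrow\ \nu_j+\nu_{j'}=\pm\mu_k\pm\mu_{k'}\ \text{ for some distinct }k,k'\in B.\tag{11}$$

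*Step 4: a second-order contradiction.* Identify $V$ with Euclidean $\mathbb R^B$ through the basis $(\mu_k)_{k\in B}$. The coordinates $x_k=\mu_k(u)$ range over all of $\mathbb R^B$. The hypothesis at $u$ and at $-u$ gives

$$\Big|\sum_{j\notin B}\sin\nu_j(u)\Big|\le\sum_{k\in B}(1-\cos x_k)\le\tfrac12|x|^2.\tag{12}$$

Fix one of the $\nu_j$ and call it $\nu$. Let $P$ be the set of vectors $\nu_j-\nu$ that lie in $V$, and let $P'$ be the set of vectors $-\nu_j-\nu$ that lie in $V$. Note that $0\in P$.

Multiply the sum in (12) by $e^{-i\nu}$ and average over a coset of the identity component of $T_B$. On this coset $x$ is constant, and $e^{i\nu}$ is uniformly distributed on the circle. Since the mean of $|\cos|$ is $2/\pi$, we obtain

$$\Big|\sum_{a\in P}e^{i\langle a,x\rangle}-\sum_{a'\in P'}e^{i\langle a',x\rangle}\Big|\le\frac2\pi|x|^2.$$

Expand at $x=0$. The sets $P$ and $P'$ have the same size $n\ge1$ and the same centroid. Moreover, the matrix

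$$D=\sum_{a\in P}aa^{\mathsf T}-\sum_{a'\in P'}a'a'^{\mathsf T}$$

has operator norm at most $4/\pi<\sqrt2$.

By (11), each difference $a-a'$ is an integer vector with $|a-a'|^2=2$. As $0\in P$, all these vectors are integral, so $D$ is an integer matrix. The norm bound then allows at most one nonzero entry, equal to $\pm1$, in each row and column. Hence $\|D\|\le1$.

Translate the common centroid to the origin, which leaves $D$ unchanged. Averaging $|a-a'|^2=2$ over either set shows that $|a|^2=\varrho$ and $|a'|^2=\varrho'$ are constant, with $\varrho+\varrho'=2$. It follows that $\langle a,a'\rangle=0$ for every pair.

By symmetry assume $\varrho\ge1$. The span of $P$ has dimension at most $n-1$, and the trace of $D$ on it is $n\varrho\ge n$. This contradicts $\|D\|\le1$. ∎

*Proof of Theorem 2.* Suppose $\mathcal K=U(\mathcal A)$, and let $U$ be a local maximum of $J$. After a change of phase, $\mathrm{Tr}(W^\dagger U)\ge0$, and $U$ is a local maximum of $f$.

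Let $Y$ be the orthogonal projection of $W^\dagger U$ onto $\mathcal A$. Then $\mathrm{Tr}(W^\dagger UU')=\mathrm{Tr}(YU')$ for all $U'\in\mathcal K$. The first variation shows that $Y$ is Hermitian. The second gives $\mathrm{Tr}(YX^2)\ge0$ for every Hermitian $X\in\mathcal A$. Taking $X$ to be the spectral projections of $Y$ yields $Y\ge0$. Hence $|\mathrm{Tr}(YU')|\le\mathrm{Tr}\,Y$, and the maximum is global.

Conversely, suppose the targets with traps contain no nonempty open set. By Lemmas 1 and 4, the distinct weights are independent. The Lie algebra of $T$ therefore contains $i$ times the projector onto each weight space. Thus $T$ lies in the complex span of $\mathfrak k$.

Every element of $\mathcal K$ is conjugate in $\mathcal K$ to an element of $T$, so all of $\mathcal K$ lies in this span. The span therefore equals $\mathcal A$, and $\mathfrak k=\mathcal A\cap\mathfrak u(N)$. Since $U(\mathcal A)$ is connected, $\mathcal K=U(\mathcal A)$.

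For an irreducible system, $\mathcal A$ is the full matrix algebra, which gives the last statement. ∎

### C. Comparison of the symmetry groups

For $SU(n)$, Theorem 1 gives $\Theta(r_1^{\,n-1})$ traps, where $r_1$ is the largest of the UIR labels used in [1]. By Weyl's dimension formula, $N$ lies between constant multiples of $|\lambda|^{n-1}$ and $|\lambda|^{n(n-1)/2}$. For fixed $n$ and large $N$, it follows that

$$c'N^{2/n}\le\tau(\lambda)\le C'N.\tag{13}$$

The lower order is attained by weights in a cone away from the walls, and the upper order by the symmetric powers. A larger symmetry group can thus reduce the order of the trap count at a given dimension, but it need not do so. This is an asymptotic counterpart of the observation in [1] that the $SU(3)$ UIR $(6,1)$ is more rugged than $(5,2)$.

Theorem 1 leaves only finitely many trap-free UIRs for each classical group. Some of them are far from controllable. A nontrivial UIR is *minuscule* if $\langle\mu,\alpha^\vee\rangle\in\{0,\pm1\}$ for every weight $\mu$ and coroot $\alpha^\vee$.

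**Theorem 3.** *Every minuscule UIR of a compact simple group is trap-free for realizable targets. For $\mathrm{Spin}(2n+1)$, $G_2$, $F_4$ and $E_8$, every other nontrivial UIR has a trap.*

*Proof.* Regard $\chi$ as a function on the Lie algebra of $T$. Suppose a minuscule character has a noncentral local maximum of its modulus at $x$. Take an open ball around $x$ on which $|\chi|\le|\chi(x)|$. Let $Y$ be the set of points of this ball where $\chi=\chi(x)$.

Let $y\in Y$, and let $\alpha$ be a root with $e^{i\langle\alpha,y\rangle}\ne1$. Pairing the weights exchanged by the reflection in $\alpha$ gives

$$\chi(y+t\alpha^\vee)=a+b\cos\big(t+\tfrac12\langle\alpha,y\rangle\big).$$

At $t=0$ the cosine lies in $(-1,1)$. If $b\ne0$, the function $s\mapsto|a+bs|^2$ is strictly convex and has no interior local maximum. Hence $b=0$, and $y+t\alpha^\vee\in Y$ for small $t$.

Choose $y\in Y$ so that the set $\Sigma$ of roots with $e^{i\langle\alpha,y\rangle}\ne1$ is as large as possible. This set is nonempty. It is orthogonal to its complement, since otherwise a small move along a coroot would enlarge it. The root system is irreducible, so $\Sigma$ contains every root. Successive moves along the simple coroots then show that $\chi$ is constant near $y$. This is impossible for a nonconstant analytic function. All local maxima are therefore central, and there $J=1$.

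For the groups in the second statement, all characters are real. If the center acts trivially, then $\chi=N$ wherever $J=1$. A nontrivial $\chi$ has mean zero, so its minimum is negative and is a trap.

The remaining UIRs are those of $\mathrm{Spin}(2n+1)$ with $\lambda=\mu+(\frac12,\dots,\frac12)$, where $\mu$ is a dominant weight of $Sp(n)$. Formula (5) gives

$$\chi_\lambda(x)=\chi^{Sp(n)}_\mu(x)\prod_j2\cos(x_j/2).$$

The continuous periodic function $\chi^{Sp(n)}_\mu(x)\prod_j|2\cos(x_j/2)|$ has modulus $NJ$. It is positive at the central points $x\in2\pi\mathbb Z^n$. If $\mu\ne0$, it is negative somewhere, and its minimum is a trap. The case $\mu=0$ is the minuscule spin representation. ∎

The minuscule UIRs include the defining representations of $SU(n)$, $Sp(n)$ and $SO(2n)$, for which the critical sets of the real trace are classical [15]. They also include all exterior powers of $\mathbb C^n$ and all spin and half-spin representations, which describe non-interacting fermions. The defining representation of $SO(2n+1)$ is not minuscule. Thus, for the fidelity (2), the orthogonal example listed as trap-free in [1] requires $N$ to be even.

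## IV. DISCUSSION

For an irreducible system, controllability is exactly the condition that the gate fidelity landscape be trap-free for every target. For a reducible system, the condition is that the dynamics realize every unitary in the algebra of its Hamiltonians, up to phase. An uncontrollable irreducible system can be trap-free on its own realizable gates, as the minuscule UIRs are, but it always has traps for an open set of targets.

For realizable targets, the spin-$j$ count extends to the law $\tau=\Theta(|\lambda|^r)$ for all simple classical groups and $G_2$. A fixed fraction of initial propagators is then confined, under continuous ascent, to a fidelity of order $1/N$ or less.

Several questions remain open. The constants in the lower bound come from compactness and are not explicit. For $F_4,E_6,E_7,E_8$, that bound is proved only away from the walls, and extending it requires only the missing cases of Lemma 3. We have not shown that the minuscule UIRs are the only trap-free ones for the groups outside the second part of Theorem 3. Finally, the trap-free statements are kinematic and do not exclude traps caused by singular or constrained controls.
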